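\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Zbar}{\overline{\mathbb{Z}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\MT}{\operatorname{MT}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\iso}{\mathrm{iso}}
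\newcommand{\Gal}[1]{\operatorname{Gal}(\Qbar/#1)}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fu}{\mathfrak{u}}

\title{Point counts and torsion in isogeny classes of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal exponent in the bound, in terms of the degree of the number field, for the torsion of all abelian varieties in a fixed geometric isogeny class. It equals the exponent of a single member of the class, and it also governs the greatest common divisor of the numbers of points of the reductions. We show that the corresponding statement for the order of one torsion point is false.
\end{abstract}

\noindent\textbf{MSC classes:} 11G10, 11F80, 14K02, 14L24

\section{Introduction}
Let $A$ be an abelian variety of dimension $g\geq 1$ over a number field $K$. How large can $B(L)_{\tors}$ be, in terms of the degree of the number field $L$, when $B/L$ is any abelian variety that becomes isogenous to $A$ over $\Qbar$? In particular, can one obtain substantially more torsion by moving in the isogeny class than by enlarging the field of definition of $A$ itself? For $A$ alone, the growth of torsion is measured by an exponent studied by Hindry and Ratazzi \cite{HR1,HR2}. We recall it together with its analogue for the whole class. All number fields are taken inside a fixed $\Qbar\subset\mathbb{C}$.

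\begin{definition}
We let $\beta_A$ be the infimum of the real numbers $b\geq0$ such that $\#A(L)_{\tors}\ll_{A,b}[L:K]^b$ for all finite extensions $L/K$. We let $\beta_A^{\iso}$ be the infimum of the $b\geq 0$ such that
\[
\#B(L)_{\tors}\ll_{A,b}[L:\Q]^b
\]
for all number fields $L$ and all abelian varieties $B/L$ that are isogenous to $A$ over $\Qbar$.
\end{definition}

\begin{remark}
Le Fourn, Lombardo and Zywina \cite{LLZ} have described $\beta_A$ in terms of the $\ell$-adic monodromy groups of $A$. When $A$ satisfies the Mumford--Tate conjecture they obtain the value predicted by Hindry and Ratazzi,
\begin{equation}\label{eq_HR}
\beta_A=\max_{I\neq\emptyset}\frac{2\dim A_I}{\dim\MT(A_I)},
\end{equation}
where $A_I$ is the product of a set $I$ of isotypic components of $A_{\Qbar}$. Each fixed $B$ in the class has $\beta_B=\beta_A$, but the implied constants depend on $B$, so this gives no upper bound for $\beta_A^{\iso}$.

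To our knowledge the best bound available for general $A$ is $\beta_A^{\iso}\leq g$. It follows from the torsion bound of Gaudron and Rémond \cite{GR} (see \cite[\S1]{LLZ}) and the isogeny estimates of Masser and Wüstholz \cite{MW}. For elliptic curves without complex multiplication, where $\beta_A=1/2$, Genao \cite{Genao} proved $\beta_A^{\iso}\leq1$, and Bourdon and Genao \cite{BG} obtained the exponent $1/2$ for torsion supported on a fixed finite set of primes. These two papers use the invariance under isogeny of the index of the Galois image, which is in fact enough to treat $g=1$ completely. That invariance comes from the transitivity of $\GL_2(\Q_\ell)$ on lattices, and for $g\geq2$ the monodromy group is never transitive on lattices.
\end{remark}

We approach $\beta_A^{\iso}$ through a larger quantity, which depends only on the reductions of $A$.

\begin{definition}
Let $L/K$ be finite. A positive integer $N$ is a \textit{local divisor} of $A/L$ if it divides $\#A(\F_v)$ for all places $v$ of $L$ in a set of density one. We write $N_A(L)$ for the supremum of the local divisors of $A/L$.
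\end{definition}

The order of $B(L)_{\tors}$ is a local divisor for every $B$ that is $L$-isogenous to $A$. Lang asked whether every local divisor divides such an order. Katz \cite{Katz} showed that this is so for elliptic curves, but not in dimension at least $3$. Bounds for torsion therefore do not bound $N_A(L)$, for which Serre's theorem on homotheties gives the exponent $2g$. Our main result is the following, where $\omega(N)$ is the number of distinct prime factors of $N$.

\begin{theorem}\label{thm_main}
Let $A$ be a nonzero abelian variety over a number field $K$. There is a constant $C$ such that, for every finite extension $L/K$, every local divisor $N$ of $A/L$ satisfies
\[
N\leq C^{\omega(N)}\,[L:K]^{\beta_A}.
\]
In particular $N_A(L)\ll_{A,\varepsilon}[L:K]^{\beta_A+\varepsilon}$ for every $\varepsilon>0$, and the exponent $\beta_A$ is optimal.
\end{theorem}

\begin{corollary}\label{cor_iso}
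Every nonzero abelian variety $A$ over a number field satisfies $\beta_A^{\iso}=\beta_A$.
\end{corollary}

Neither statement assumes the Mumford--Tate conjecture. The optimal exponent for the order of a single torsion point of $A$ is also determined in \cite{LLZ}, and for non-CM elliptic curves it is valid throughout the isogeny class \cite{Genao}. In general it is not, and the ratio between the two exponents can be arbitrarily large:

\begin{theorem}\label{thm_point}
For every integer $r\geq5$ there is an abelian variety $A$ over a number field $K$ with the following two properties:
\begin{enumerate}
\item every point $P\in A(\Qbar)$ of finite order $N$ satisfies $[K(P):K]\gg_A N^{2r^2}$;
\item for infinitely many $N$ there are an extension $L/K$ with $[L:K]\leq N^{9r+1}$ and an abelian variety $B/L$, isogenous to $A$ over $L$, such that $B(L)$ contains a point of order $N$.
\end{enumerate}
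\end{theorem}

A local divisor does not provide a fixed vector in any Galois module. It only says that the polynomial $\det(x-1)$ is $\ell$-adically small on a subgroup of the Galois image. To prove theorem \ref{thm_main} we place this subgroup inside the stabilizer of a lattice of polynomials, and bound the volume of the stabilizer by that of its Lie algebra. The determinant is small on this Lie algebra, and geometric invariant theory then forces the volume to be small.

The use of Bézout's theorem to control stabilizers uniformly in $\ell$, without the Mumford--Tate conjecture, is a technique of Lombardo \cite{Lombardo}. Our volume estimate is of the type proved by Serre \cite{SerreCheb} and Oesterlé \cite{Oesterle}. Invariant theory has been applied to Galois orbits in isogeny classes, in a different way, by Richard and Yafaev \cite{RY}.

\begin{example}
Suppose that the $\ell$-adic monodromy groups of $A$ are $\operatorname{GSp}_{2g}$. By \eqref{eq_HR}, the exponent in theorem \ref{thm_main} and corollary \ref{cor_iso} is $2g/(2g^2+g+1)$. This is less than $1/g$, whereas the exponents recalled above are $2g$ and $g$ respectively.
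\end{example}

\begin{example}
The following example, of the kind considered in \cite{Katz}, shows that theorem \ref{thm_main} says more than its corollary. Let $\ell\geq5$, let $A/K$ be a threefold with mod-$\ell$ image $\operatorname{GSp}_6(\F_\ell)$, and let $L$ be the fixed field of $\operatorname{SO}_3(\F_\ell)\subset\GL_3(\F_\ell)\subset\operatorname{Sp}_6(\F_\ell)$. Every element of this group has the eigenvalue $1$, so $\ell$ is a local divisor of $A/L$. However, $A[\ell]$ has no trivial Jordan--Hölder factor over $L$, so no variety $L$-isogenous to $A$ has an $L$-rational point of order $\ell$.
\end{example}

\section{Local divisors}
\subsection{Preliminaries}
Throughout this section $n=2g$. For each prime $\ell$ we choose a basis of the Tate module $T_\ell A$ and write $\rho_\ell:\Gal{K}\to\GL_n(\Z_\ell)$ for the resulting representation. Its image is $\Gamma_\ell$, and the Zariski closures of $\Gamma_\ell$ in $\GL_{n,\Q_\ell}$ and $\GL_{n,\Z_\ell}$ are $G_\ell$ and $\mathcal{G}_\ell$. We normalize the absolute value of $\Qbar_\ell$ by $|\ell|=\ell^{-1}$ and denote its valuation ring by $\Zbar_\ell$. If $W$ is a representation of an algebraic group $G$, then $d_G(W)$ is the dimension of the image of $G$ in $\GL(W)$.

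\begin{lemma}\label{lemma_Chebotarev}
An integer $N=\prod\ell^{m_\ell}$ is a local divisor of $A/L$ if and only if
\[
\det(\rho_\ell(\sigma)-1)\in\ell^{m_\ell}\Z_\ell\qquad\text{for all }\ell\text{ and all }\sigma\in\Gal{L}.
\]
Local divisors depend only on the $L$-isogeny class of $A$, and they remain local divisors over any finite extension of $L$. The order of $A(L)_{\tors}$ is a local divisor.
\end{lemma}
\begin{proof}
At a place $v\nmid\ell$ of good reduction we have $\#A(\F_v)=\det(\rho_\ell(\mathrm{Frob}_v)-1)$, so the criterion follows from Chebotarev's theorem. The criterion implies the second assertion. For the third, $A(L)_{\tors}$ injects into $A(\F_v)$ for all but finitely many $v$.
\end{proof}

By a \textit{lattice} in a vector space over $\Q_\ell$ (resp.~$\Qbar_\ell$) we mean the span of a basis over $\Z_\ell$ (resp.~$\Zbar_\ell$). Finitely generated torsion-free modules over a valuation ring are free, so a lattice induces a lattice in every subspace and every quotient.

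Given a lattice $\fh$ with basis $X_1,\ldots,X_D$ and a polynomial function $P$ on the ambient space, we let $\|P\|_{\fh}$ be the largest absolute value of a coefficient of the polynomial $P(s_1X_1+\cdots+s_DX_D)$ in the variables $s_i$. This number does not depend on the basis, and it is multiplicative in $P$ by Gauss's lemma. When a reference basis of the ambient space has been fixed, we set $\vol(\fh)=|\det(X_1,\ldots,X_D)|$.

\subsection{Known results on $\ell$-adic monodromy groups}
We first give a name to the properties of $G_\ell$ that enter the invariant theory.

\begin{definition}
An algebraic subgroup $G$ of $\GL_n$ over a field $k$ of characteristic zero is \textit{admissible} if it is connected and reductive, contains the homotheties, and satisfies the following condition over $\overline{k}$: whenever a simple ideal $\mathfrak{s}$ of $\operatorname{Lie}G$ acts nontrivially on an irreducible $G$-subrepresentation $W$ of $\overline{k}^{\,n}$, zero is not a weight of $\mathfrak{s}$ on $W$.
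\end{definition}

\begin{theorem}\label{thm_known}
After replacing $K$ by a suitable finite extension, we have:
\begin{enumerate}
\item every $G_\ell$ is admissible, and $\Gamma_\ell$ is open in $G_\ell(\Q_\ell)$;
\item the map $\Gal{K}\to\prod_\ell\Gamma_\ell$ is surjective;
\item the index $[\mathcal{G}_\ell(\Z_\ell):\Gamma_\ell]$ is bounded independently of $\ell$;
\item there are finitely many split reductive subgroup schemes of $\GL_{n,\Z}$ such that, for all but finitely many $\ell$, the group $\mathcal{G}_\ell$ becomes equal to one of them after a change of basis of $T_\ell A\otimes\Z_\ell^{\mathrm{un}}$. Here $\Z_\ell^{\mathrm{un}}$ is the maximal unramified extension of $\Z_\ell$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (1), connectedness is due to Serre \cite[no.~133]{SerreIV}, reductivity to Faltings \cite{Faltings}, and the statements on homotheties and openness to Bogomolov \cite{Bogomolov}. By Pink \cite[Corollary 5.11]{Pink}, the highest weights of the simple factors of $G_\ell$ in the tautological representation are minuscule. The restriction of an irreducible $W$ to a simple ideal is isotypic, and the weights of a nontrivial minuscule representation form one Weyl orbit, so none of them is zero.

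Part (2) is Serre's independence theorem \cite{SerreInd}, which we apply once the $G_\ell$ are connected. Part (3) rests on work of Serre and Wintenberger \cite{Wintenberger}; see \cite[Theorem 1.2]{Zywina} and \cite[\S2.4]{LLZ}. Part (4) is proved in \cite[\S2.5]{LLZ}.
\end{proof}

We call $\ell$ \textit{good} if the conclusion of (4) holds for $\ell$.

\subsection{Proof of theorem \ref{thm_main}: preliminary reductions}
Let $K'/K$ be finite. The exponent $\beta_A$ is the same over $K$ and over $K'$. Moreover, a local divisor of $A/L$ is a local divisor of $A/LK'$, and $[LK':K']\leq[L:K]$. We may therefore assume that the conclusions of theorem \ref{thm_known} hold over $K$.

The only property of $\beta_A$ that we need is the inequality below. It is essentially the lower bound of \cite{HR1} and \cite{LLZ}; we include a proof because we need it over $\Qbar_\ell$.

\begin{lemma}\label{lemma_beta}
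For every $\ell$ and every subrepresentation $W$ of $G_\ell$ on $\Qbar_\ell^{\,n}$ we have $\dim W\leq\beta_A\,d_{G_\ell}(W)$. In particular $\beta_A>0$.
\end{lemma}
\begin{proof}
Write $d=d_{G_\ell}$. Since $G_\ell$ contains the homotheties, $d(W)\geq1$ for $W\neq0$. Let $b$ be the maximum of $\dim W/d(W)$ over the nonzero $W$.

The number $d(W)$ is the codimension of the annihilator of $W$ in the Lie algebra. The annihilator of $W+W'$ is the intersection of the annihilators of $W$ and $W'$, while that of $W\cap W'$ contains their sum. Hence
\[
d(W+W')+d(W\cap W')\leq d(W)+d(W').
\]
If the nonnegative function $b\,d-\dim$ vanishes on $W$ and $W'$, it therefore vanishes on $W+W'$. So there is a largest subrepresentation on which it vanishes. This subrepresentation is nonzero and stable under $\operatorname{Gal}(\Qbar_\ell/\Q_\ell)$, and it descends to some $W_0\subseteq\Q_\ell^n$.

Put $\Lambda=W_0\cap T_\ell A$, and let $L_t$ be the extension of $K$ generated by the subgroup $\Lambda/\ell^t\Lambda$ of $A[\ell^t]$. Then $\#A(L_t)_{\tors}\geq\ell^{t\dim W_0}$. On the other hand, $\operatorname{Gal}(L_t/K)$ is the reduction modulo $\ell^t$ of a compact $\ell$-adic Lie group of dimension $d(W_0)$, so $[L_t:K]\ll_{A,\ell}\ell^{t\,d(W_0)}$. Letting $t\to\infty$ gives $\beta_A\geq b$.
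\end{proof}

\subsection{Volumes of stabilizers}
In this section we pass from a subgroup to a lattice in the Lie algebra. Let $G$ be a connected algebraic subgroup of $\GL_{n,\Q_\ell}$, of dimension $D$ and with Lie algebra $\fg$. We write $\deg G$ for the degree of its Zariski closure in the affine space $M_n$, and we put
\[
G(\Z_\ell)=G(\Q_\ell)\cap\GL_n(\Z_\ell),\qquad \fg_0=\fg\cap M_n(\Z_\ell).
\]
For a lattice $\fh\subset\fg$, let $\eta_{\fh}$ be a left-invariant $D$-form on $G$ that takes the value $1$ on a basis of $\fh$, and let $\mu_{\fh}=|\eta_{\fh}|$ be the associated Haar measure on $G(\Q_\ell)$. We abbreviate $\mu_{\fg_0}$ to $\mu$. If $\fh\subseteq\fg_0$, then $\mu_{\fh}=[\fg_0:\fh]\,\mu$.

Let $R$ be the $\Q_\ell$-vector space of polynomials of degree at most $n$ on $M_n$. The group $G$ acts on $R$ by $(\pi(\gamma)f)(x)=f(x\gamma)$, and the matrix coefficients of $\pi$ are polynomials of degree at most $n$ in the entries of $\gamma$.

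\begin{lemma}\label{lemma_volume}
There is a constant $c(n)$ with the following property. Let $I$ be any lattice in $R$, and set
\[
\Gamma_I=\{\gamma\in G(\Z_\ell)\mid\pi(\gamma)I=I\},\qquad
\fh=\{X\in\fg_0\mid d\pi(X)I\subseteq I\}.
\]
Then $\mu(\Gamma_I)\leq c(n)\,(\deg G)\,[\fg_0:\fh]^{-1}$.
\end{lemma}
\begin{proof}
Consider the algebra $E=M_n(\Q_\ell)\times\End(R)$, its order $\mathcal{O}=M_n(\Z_\ell)\times\End(I)$, and the homomorphism $\iota:G\to E^\times$ given by $\iota(\gamma)=(\gamma,\pi(\gamma))$. We have $\iota(\Gamma_I)\subseteq\mathcal{O}^\times$. Also, $d\iota(\fh)=d\iota(\fg)\cap\mathcal{O}$ is a direct summand of rank $D$ of the $\Z_\ell$-module $\mathcal{O}$.

Let $y_1,\ldots,y_M$ be the coordinates of $\iota$ in a basis of $\mathcal{O}$, where $M=\dim E$ depends only on $n$. These functions are restrictions to $G$ of polynomials of degree at most $n$, and they take values in $\Z_\ell$ on $\Gamma_I$.

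Let $X_1,\ldots,X_D$ be a basis of $\fh$ and let $\gamma\in\Gamma_I$. The differential of $\iota$ at $\gamma$ sends $\gamma X_j$ to $\iota(\gamma)\,d\iota(X_j)$. Multiplication by $\iota(\gamma)$ is an automorphism of the module $\mathcal{O}$, so these $D$ vectors again span a direct summand. The matrix $\bigl(dy_i(\gamma X_j)\bigr)$ therefore has a $D\times D$ minor that is a unit. In other words, $\Gamma_I$ is covered by the open sets
\[
\Omega_S=\Bigl\{\gamma\in\Gamma_I\Bigm| \textstyle\bigl|\bigl(\bigwedge_{i\in S}dy_i\bigr)/\eta_{\fh}\bigr|(\gamma)=1\Bigr\},\qquad S\subseteq\{1,\ldots,M\},\quad\#S=D.
\]

The map $(y_i)_{i\in S}:\Omega_S\to\Z_\ell^D$ is a local analytic isomorphism, and locally it carries $\mu_{\fh}$ to the standard measure of $\Z_\ell^D$. The points of one of its fibres are isolated points of the intersection of the closure of $G$ with $D$ hypersurfaces of degree at most $n$. By Bézout's theorem there are at most $n^D\deg G$ such points. Thus $\mu_{\fh}(\Omega_S)\leq n^D\deg G$, and summing over $S$ gives $\mu_{\fh}(\Gamma_I)\leq2^Mn^{n^2}\deg G$.
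\end{proof}

\begin{proposition}\label{prop_linearize}
Let $m\geq0$ and let $\Gamma$ be an open subgroup of $G(\Z_\ell)$ such that $\det(\gamma-1)\in\ell^m\Z_\ell$ for all $\gamma\in\Gamma$. There is a lattice $\fh\subseteq\fg_0$ such that
\[
\mu(\Gamma)\leq c(n)\,(\deg G)\,[\fg_0:\fh]^{-1}\qquad\text{and}\qquad\|\det\|_{\fh}\leq n!\,\ell^{-m}.
\]
\end{proposition}
\begin{proof}
Let $R_0\subset R$ be the lattice of polynomials with coefficients in $\Z_\ell$. Put $f(x)=\ell^{-m}\det(x-1)$ and
\[
I=R_0+\sum_{\gamma\in\Gamma}\Z_\ell\,\pi(\gamma)f.
\]
Since $R_0\subseteq I\subseteq\ell^{-m}R_0$, the module $I$ is a lattice. It is stable under $\Gamma$, so $\Gamma\subseteq\Gamma_I$, and the lattice $\fh$ of lemma \ref{lemma_volume} satisfies the first inequality. Every element of $I$ takes an integral value at the identity matrix, because $(\pi(\gamma)f)(1)=f(\gamma)\in\Z_\ell$ for $\gamma\in\Gamma$.

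Let $X_1,\ldots,X_D$ be a basis of $\fh$ and let $X=\sum s_jX_j$, with indeterminates $s_j$. Each $d\pi(X_j)$ preserves $I$, so $(d\pi(X)^nf)(1)$ belongs to $\Z_\ell[s_1,\ldots,s_D]$. This quantity is $n!$ times the coefficient of $t^n$ in the formal series
\[
f(e^{tX})=\ell^{-m}\det(e^{tX}-1)=\ell^{-m}t^n\det X+O(t^{n+1}).
\]
Hence $n!\,\ell^{-m}\det X$ has integral coefficients. Since $|n!|^{-1}\leq n!$, the second inequality follows.
\end{proof}

\subsection{Semistability}
We now show that a lattice on which the determinant is small has small volume. The first step concerns an arbitrary form with enough symmetries.

\begin{lemma}\label{lemma_Kempf}
Let $U$ be a $\Q$-vector space of dimension $u\geq1$ with a fixed basis, and let $P$ be a form of degree $e\geq1$ on $U$. Suppose that $P$ is invariant under a subgroup $H$ of $\SL(U\otimes\Qbar)$, and that $P$ does not vanish identically on any nonzero $H$-stable subspace of $U\otimes\Qbar$. There is a constant $c$ such that, for all primes $\ell$ and all lattices $\fh$ in $U\otimes\Qbar_\ell$,
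\[
\vol(\fh)\leq c\,\|P\|_{\fh}^{u/e}.
\]
\end{lemma}
\begin{proof}
We claim that $0$ is not in the closure of the orbit of $P$ under $\SL(U\otimes\Qbar)$. Suppose that it is. By Kempf's theorem \cite[Theorem 3.4 and Corollary 3.5]{Kempf} there is a one-parameter subgroup $\lambda$ of $\SL(U\otimes\Qbar)$ such that $P\circ\lambda(t)^{-1}\to0$ as $t\to0$, and such that the stabilizer of $P$ is contained in the parabolic subgroup
\[
\bigl\{h\bigm|\lim_{t\to0}\lambda(t)h\lambda(t)^{-1}\text{ exists}\bigr\}.
\]
As $P\neq0$, the subgroup $\lambda$ is nontrivial. Its weights on $U\otimes\Qbar$ sum to zero, so the largest weight $a$ is positive. The parabolic subgroup preserves the corresponding weight space $U_a$, which is therefore $H$-stable. For $x\in U_a$ we have $P(\lambda(t)^{-1}x)=t^{-ae}P(x)$, and this tends to $0$ only if $P(x)=0$. So $P$ vanishes on $U_a$, contrary to the hypothesis.

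By the claim, there is a homogeneous $\SL(U)$-invariant polynomial $J$, of some degree $q\geq1$ in the coefficients of a form of degree $e$, such that $J(P)\neq0$. The ring of invariants is defined over $\Q$, so we may take $J$ with integer coefficients. Let $M$ be a matrix whose columns form a basis of $\fh$. Writing $M$ as a scalar times a matrix of determinant $1$, we find
\[
\vol(\fh)^{qe/u}\,|J(P)|=|J(P\circ M)|\leq\|P\|_{\fh}^{\,q}.
\]
Finally, $J(P)$ is a nonzero rational number, so its $\ell$-adic absolute value is bounded below independently of $\ell$.
\end{proof}

\begin{proposition}\label{prop_det}
Let $G$ be a split admissible subgroup of $\GL_{n,\Q}$, and fix a basis of its Lie algebra $\fg$. Let $\beta>0$ satisfy $\dim W\leq\beta\,d_G(W)$ for every subrepresentation $W$ of $\Q^n$. There is a constant $c$ such that
\[
\vol(\fh)\leq c\,\|\det\|_{\fh}^{1/\beta}
\]
for all primes $\ell$ and all lattices $\fh$ in $\fg\otimes\Qbar_\ell$ that map some lattice of $\Qbar_\ell^{\,n}$ into itself.
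\end{proposition}
\begin{proof}
Since $G$ is split, we can fix a decomposition $\Q^n=V_1\oplus\cdots\oplus V_s$ into absolutely irreducible subrepresentations. Let $n_j=\dim V_j$ and $P_j(X)=\det(X|_{V_j})$. The forms $P_j$ are nonzero on $\fg$, which contains the identity matrix, so we may define real numbers $t_j$ by $\|P_j\|_{\fh}=\exp(-n_jt_j)$. We have $t_j\geq0$, because $\fh$ preserves a lattice in $V_j\otimes\Qbar_\ell$. By Gauss's lemma,
\begin{equation}\label{eq_Gauss}
\|\det\|_{\fh}=\exp\Bigl(-\sum_jn_jt_j\Bigr).
\end{equation}
Renumber the $V_j$ so that $t_1\geq\cdots\geq t_s$, and put $t_{s+1}=0$. There are finitely many numberings, so the constants below may be allowed to depend on the numbering.

Let $\fk_j$ be the ideal of $\fg$ that annihilates $W_j=V_1\oplus\cdots\oplus V_j$; thus $\fk_0=\fg$ and $\fk_s=0$. We identify $\fu_j=\fk_{j-1}/\fk_j$ with the image of $\fk_{j-1}$ in $\End(V_j)$, put $u_j=\dim\fu_j$, and fix a basis of each $\fu_j$. Let $\fh_j$ be the lattice induced by $\fh$ in $\fu_j\otimes\Qbar_\ell$. Lifting bases of the $\fh_j$ gives a basis of $\fh$. It follows that
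\begin{equation}\label{eq_graded}
\|P_j\|_{\fh_j}\leq\|P_j\|_{\fh},\qquad\vol(\fh)=|a|\prod_j\vol(\fh_j),
\end{equation}
where $a\in\Q^\times$ depends only on the reference bases.

For $u_j>0$ we apply lemma \ref{lemma_Kempf} to $P_j$ on $\fu_j$, with the group $G(\Qbar)$ acting by conjugation. This action preserves $P_j$. It has determinant $1$, since $G$ is connected reductive and its centre acts trivially. A nonzero stable subspace of $\fu_j\otimes\Qbar$ is an ideal in the image of $\fg\otimes\Qbar$ in $\End(V_j\otimes\Qbar)$. That image is reductive, and its centre consists of the scalars by Schur's lemma, so the subspace contains either the scalars or a simple ideal. In the second case, admissibility shows that a general element of a Cartan subalgebra of the simple ideal is invertible on $V_j\otimes\Qbar$. In both cases $P_j$ is not identically zero on the subspace.

Lemma \ref{lemma_Kempf} and \eqref{eq_graded} now give a constant $c$, independent of $\ell$ and $\fh$, such that
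\[
\vol(\fh)\leq c\,\exp\Bigl(-\sum_ju_jt_j\Bigr).
\]
Since $u_1+\cdots+u_j=d_G(W_j)$, summation by parts yields
\[
\sum_ju_jt_j=\sum_j(t_j-t_{j+1})\,d_G(W_j)\geq\frac1\beta\sum_j(t_j-t_{j+1})\dim W_j=\frac1\beta\sum_jn_jt_j.
\]
Together with \eqref{eq_Gauss}, this proves the proposition.
\end{proof}

\begin{remark}
The condition on zero weights cannot be dropped. For $G=\mathbb{G}_m\cdot\operatorname{SO}_3\subset\GL_3$ we may take $\beta=3/4$. The determinant vanishes on $\mathfrak{so}_3$, so for $\fh=\mathfrak{so}_3(\Z_\ell)\oplus\ell^m\Z_\ell$ both $\vol(\fh)$ and $\|\det\|_{\fh}$ have order of magnitude $\ell^{-m}$. This is why the proof of theorem \ref{thm_main} requires Pink's theorem.
\end{remark}

\subsection{Proof of theorem \ref{thm_main}}
The results of the last two sections combine to give an estimate at each prime.

\begin{proposition}\label{prop_index}
There is a constant $C_1$, depending only on $A/K$, with the following property. If $\ell$ is a prime, $m\geq0$, and $\Gamma$ is an open subgroup of $\Gamma_\ell$ such that $\det(\gamma-1)\in\ell^m\Z_\ell$ for all $\gamma\in\Gamma$, then
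\[
[\Gamma_\ell:\Gamma]\geq C_1^{-1}\,\ell^{m/\beta_A}.
\]
\end{proposition}
\begin{proof}
All implied constants in this proof depend only on $A/K$. We use the notation $\fg_0$ and $\mu$ for the group $G=G_\ell$.

For each $\ell$ we choose an element of $\GL_n(\Qbar_\ell)$ that conjugates $G_\ell$ to the base change of a split subgroup $H_\ell$ of $\GL_{n,\Q}$. This is possible because split reductive groups and their representations are defined over $\Q$. For good $\ell$ we use the change of basis in theorem \ref{thm_known} (4), so only finitely many groups $H_\ell$ occur. They are admissible, and by lemma \ref{lemma_beta} they satisfy the hypothesis of proposition \ref{prop_det} with $\beta=\beta_A$. Conjugation is linear on $M_n$, so we also have $\deg G_\ell\ll1$.

As reference basis of $\operatorname{Lie}H_\ell$ we take a $\Z$-basis of $\operatorname{Lie}H_\ell\cap M_n(\Z)$. By extension of scalars and conjugation, we regard lattices in $\operatorname{Lie}G_\ell$ as lattices in $\operatorname{Lie}H_\ell\otimes\Qbar_\ell$; this does not affect $\|\det\|$. For good $\ell$ the conjugating matrix lies in $\GL_n(\Zbar_\ell)$, so $\vol(\fg_0)=1$. Hence $\vol(\fg_0)\gg1$ for all $\ell$.

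Let $\fh\subseteq\fg_0$ be the lattice given by proposition \ref{prop_linearize}. It maps $T_\ell A$ into itself, so proposition \ref{prop_det} applies, and
\[
\mu(\Gamma)\ll[\fg_0:\fh]^{-1}=\frac{\vol(\fh)}{\vol(\fg_0)}\ll\|\det\|_{\fh}^{1/\beta_A}\ll\ell^{-m/\beta_A}.
\]

It remains to show that $\mu(\Gamma_\ell)\gg1$. For good $\ell$ the group scheme $\mathcal{G}_\ell$ is smooth, with Lie algebra $\fg_0$ and connected reductive special fibre. Writing $D=\dim G_\ell$, we get
\[
\mu(\mathcal{G}_\ell(\Z_\ell))=\ell^{-D}\,\#\mathcal{G}_\ell(\F_\ell)\geq(1-\ell^{-1})^D\geq2^{-n^2},
\]
and theorem \ref{thm_known} (3) gives the required bound. For each of the finitely many other primes, $\mu(\Gamma_\ell)>0$ because $\Gamma_\ell$ is open. The proposition follows, since $[\Gamma_\ell:\Gamma]=\mu(\Gamma_\ell)/\mu(\Gamma)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_main}]
Let $N=\prod\ell^{m_\ell}$ be a local divisor of $A/L$. By lemma \ref{lemma_Chebotarev}, proposition \ref{prop_index} applies to the group $\Gamma'_\ell=\rho_\ell(\Gal{L})$ with $m=m_\ell$. The group $\Gal{K}$ surjects onto $\prod_{\ell\mid N}\Gamma_\ell$, and the image of $\Gal{L}$ is contained in $\prod_{\ell\mid N}\Gamma'_\ell$. Therefore
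\[
[L:K]\geq\prod_{\ell\mid N}[\Gamma_\ell:\Gamma_\ell']\geq C_1^{-\omega(N)}N^{1/\beta_A},
\]
which is the stated inequality with $C=C_1^{\beta_A}$. Since $C^{\omega(N)}\ll_{C,\delta}N^\delta$ for every $\delta>0$, the bound on $N_A(L)$ follows. The exponent is optimal because $N_A(L)\geq\#A(L)_{\tors}$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor_iso}]
Taking $B=A$ shows that $\beta_A^{\iso}\geq\beta_A$. Conversely, let $B/L$ be isogenous to $A$ over $\Qbar$, and let $L'$ be the field generated over $LK$ by $A[3]$ and $B[3]$. Then $[L':K]\leq(\#\GL_{2g}(\F_3))^2\,[L:\Q]$. All homomorphisms from $A$ to $B$ are defined over $L'$ by \cite[Theorem 2.4]{Silverberg}, so $A$ and $B$ are $L'$-isogenous. By lemma \ref{lemma_Chebotarev}, $\#B(L)_{\tors}$ is a local divisor of $A/L'$, and theorem \ref{thm_main} gives $\#B(L)_{\tors}\ll_{A,\varepsilon}[L:\Q]^{\beta_A+\varepsilon}$.
\end{proof}

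\section{Points of large order}
Fix $r\geq5$. In this section we put $n=3r$ and $S=\{r+1,\ldots,2r\}$, so that
\begin{equation}\label{eq_Grass}
k(n-k)\geq2r^2\qquad\text{for all }k\in S.
\end{equation}
We also fix a prime $\ell>n$ with $\ell\equiv1\pmod4$. Consider the representation
\[
\theta:\GL_n(\Z_\ell)\times\Z_\ell^\times\to\GL(W),\qquad W=\bigoplus_{k\in S}{\textstyle\bigwedge^k}\Q_\ell^n,\qquad\theta(x,z)=\bigl(z\,{\textstyle\bigwedge^k}x\bigr)_{k\in S},
\]
and, for $t\geq1$, the subgroup
\[
\Delta_t=\{(x,z)\mid x\equiv1\bmod\ell^t,\ z\equiv1\bmod\ell^{rt}\}.
\]
Its index is at most $\ell^{(n^2+r)t}=(\ell^{rt})^{9r+1}$. Although $x$ is only required to be trivial modulo $\ell^t$, a suitable combination of the traces on the $r$ summands of $W$ is constant on $\Delta_t$ modulo $\ell^{rt}$.

\begin{lemma}\label{lemma_trace}
There is a linear form $\tau:\End(W)\to\Q_\ell$ such that $\tau(\theta(\delta))\in1+\ell^{rt}\Z_\ell$ for all $t\geq1$ and all $\delta\in\Delta_t$.
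\end{lemma}
\begin{proof}
For $k\in S$ let $a_k=\prod_{j\in S\setminus\{k\}}j/(j-k)$, which lies in $\Z_\ell$ because $\ell>n$. By Lagrange interpolation, $\sum_{k\in S}a_kp(k)=p(0)$ for every polynomial $p$ of degree less than $r$. We define
\[
\tau=\sum_{k\in S}a_k\binom nk^{-1}\tr_k,
\]
where $\tr_k$ is the trace of the diagonal block corresponding to $\bigwedge^k\Q_\ell^n$.

For an $n\times n$ matrix $Y$, expanding the elementary symmetric functions of the eigenvalues gives $\tr\bigwedge^k(1+Y)=\sum_{j\leq k}\binom{n-j}{k-j}\tr\bigwedge^jY$. Equivalently,
\[
\binom nk^{-1}\tr{\textstyle\bigwedge^k}(1+Y)=\sum_{j=0}^n\binom kj\binom nj^{-1}\tr{\textstyle\bigwedge^j}Y.
\]
For $j\geq1$, the coefficient $\binom kj$ is a polynomial in $k$ of degree $j$ that vanishes at $0$. When we multiply by $a_k$ and sum over $k$, the terms with $1\leq j<r$ therefore disappear, and we obtain
\[
\tau(\theta(1+Y,z))=z\Bigl(1+\sum_{j=r}^nb_j\tr{\textstyle\bigwedge^j}Y\Bigr)\qquad\text{with }b_j\in\Z_\ell.
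\]
If $Y\in\ell^tM_n(\Z_\ell)$ then $\tr\bigwedge^jY\in\ell^{jt}\Z_\ell$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop_lattices}
Let $M=\dim W$. For every $t\geq1$ there are finitely generated $\Delta_t$-stable $\Z_\ell$-submodules $\Lambda\subset\Lambda'$ of $W^{\oplus M}$ such that $\Lambda'/\Lambda$ is cyclic of order $\ell^{rt}$, with trivial action of $\Delta_t$.
\end{proposition}
\begin{proof}
Identify $W^{\oplus M}$ with $\End(W)$, on which $\Delta_t$ acts by left multiplication. Let $\Lambda'$ be the $\Z_\ell$-span of $\theta(\Delta_t)$. By lemma \ref{lemma_trace}, the form $\tau$ induces a map $\Lambda'\to\Z/\ell^{rt}\Z$ that sends $\sum c_\delta\,\theta(\delta)$ to the class of $\sum c_\delta$. This map is surjective and $\Delta_t$-invariant, and we take $\Lambda$ to be its kernel.
\end{proof}

\subsection{Unitary families, and the proof of theorem \ref{thm_point}}
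We realize $W$ in a Tate module by means of the symplectic embeddings of unitary groups found by Satake \cite{Satake}. Let $F=\Q(i)$, and let $\mathbf{U}$ be the unitary group of the hermitian form $\operatorname{diag}(1,\ldots,1,-1)$ on $F^n$. The $\Q$-group $\mathbf{G}=\mathbf{U}\times\operatorname{Res}_{F/\Q}\mathbb{G}_m$ acts on
\[
V=\bigoplus_{k\in S}{\textstyle\bigwedge_F^k}F^n\qquad\text{by}\qquad(x,z)\mapsto\bigl(z\,{\textstyle\bigwedge^k}x\bigr)_{k\in S}.
\]
The action is faithful, because $S$ contains two consecutive integers smaller than $n$. It multiplies the induced hermitian form on $V$ by $z\overline z$.

Define $h:\mathbb{C}^\times\to\mathbf{G}(\mathbb{R})$ by $h(w)=(\operatorname{diag}(1,\ldots,1,\overline w/w),w)$. For $J\subset\{1,\ldots,n\}$ with $\#J\in S$, let $e_J$ be the corresponding standard basis vector of $V$. If $n\notin J$, then $e_J$ has hermitian norm $1$ and $h(w)e_J=we_J$. If $n\in J$, then $e_J$ has norm $-1$ and $h(w)e_J=\overline we_J$. Thus $h$ is a complex structure on $V\otimes\mathbb{R}$, polarized (up to sign) by the imaginary part of the hermitian form, and $(\mathbf{G},h)$ defines a Shimura datum of Hodge type.

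A connected component of the corresponding Shimura variety, at a neat level, is defined over a number field and carries an abelian scheme. Its fibres have first rational homology $V$ and Mumford--Tate group contained in $\mathbf{G}$. Its geometric monodromy group contains an arithmetic subgroup of $\mathbf{G}^{\mathrm{der}}=\mathbf{SU}$, which is Zariski dense in $\mathbf{SU}$ by Borel's density theorem.

\begin{lemma}\label{lemma_fibre}
Some fibre $A_0$ of this abelian scheme is defined over a number field, satisfies the Mumford--Tate conjecture, and has $\mathbf{SU}\subseteq\MT(A_0)\subseteq\mathbf{G}$.
\end{lemma}
\begin{proof}
By Serre's specialization theorem (\cite[no.~133]{SerreIV}, see also \cite[\S1]{Noot}), some closed fibre $A_0$ has the same $\ell$-adic Galois image as the generic fibre. Its connected $\ell$-adic monodromy group $G_\ell^\circ$ then contains $\mathbf{SU}_{\Q_\ell}$. By Deligne \cite[I, Proposition 6.2]{Deligne} we have $G_\ell^\circ\subseteq\MT(A_0)_{\Q_\ell}\subseteq\mathbf{G}_{\Q_\ell}$. Hence the reductive groups $G_\ell^\circ$ and $\MT(A_0)_{\Q_\ell}$ both have derived group $\mathbf{SU}_{\Q_\ell}$. Their connected centres coincide, as they do for every abelian variety over a number field \cite[Theorem 1.3.1]{Vasiu}. So the Mumford--Tate conjecture holds for $A_0$ at $\ell$, and hence at every prime \cite[Theorem 4.3]{LP}.
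\end{proof}

Let $K$ be a number field over which $A_0$ is defined and has connected monodromy groups, and put $A=A_0^M$ with $M=\dim W$. We check that $A/K$ has the two properties of theorem \ref{thm_point}.

\medskip
\noindent\textbf{Points of $A$.} Let $d$ be the least dimension of an orbit of $\MT(A)(\mathbb{C})$ on the nonzero vectors of $H_1(A(\mathbb{C}),\mathbb{C})$. Since $A$ satisfies the Mumford--Tate conjecture, \cite[Theorem 1.6]{LLZ} gives $[K(P):K]\gg_{A,\varepsilon}N^{d-\varepsilon}$ for every point $P$ of order $N$. It therefore suffices to prove $d\geq2r^2+1$.

The group $\MT(A)(\mathbb{C})$ contains $\SL_n(\mathbb{C})$ and the homotheties. As a representation of $\SL_n(\mathbb{C})$, the homology is a sum of copies of $\bigwedge^k\mathbb{C}^n$ and of their duals, with $k\in S$. A nonzero vector has a nonzero component $v$ in one of these summands. The closure of the orbit of $[v]$ in projective space contains the unique closed orbit, a Grassmannian of dimension $k(n-k)$. The homotheties add one dimension, so \eqref{eq_Grass} gives $d\geq2r^2+1$.

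\medskip
\noindent\textbf{Points of isogenous varieties.} As $\ell$ splits in $F$, we have $\mathbf{G}(\Q_\ell)\cong\GL_n(\Q_\ell)\times\Q_\ell^\times\times\Q_\ell^\times$. The $\ell$-adic representation of $A_0$ takes values in this group and has compact image. After conjugation, its first two components therefore give a homomorphism
\[
\varphi:\Gal{K}\to\GL_n(\Z_\ell)\times\Z_\ell^\times.
\]
The representation $(W,\theta\circ\varphi)$ is the direct summand of $V_\ell A_0=T_\ell A_0\otimes\Q_\ell$ cut out by one of the two primes of $F$ above $\ell$. In particular $W^{\oplus M}\subseteq V_\ell A$.

Let $t\geq1$, let $N=\ell^{rt}$, and let $L$ be the fixed field of $\varphi^{-1}(\Delta_t)$. Then $[L:K]\leq N^{9r+1}$. Proposition \ref{prop_lattices} gives $\Gal{L}$-stable submodules $\Lambda\subset\Lambda'$ of $V_\ell A$ whose quotient is cyclic of order $N$, with trivial Galois action. By semisimplicity \cite{Faltings}, the subspace $\Lambda\otimes\Q_\ell$ has a $\Gal{L}$-stable complement in $V_\ell A$, and we choose a stable lattice $\Lambda''$ in this complement.

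The lattice $\Lambda\oplus\Lambda''$ of $V_\ell A$ is stable under $\Gal{L}$, so it is the Tate module of an abelian variety $B/L$ that is isogenous to $A$ over $L$. Finally,
\[
\Lambda'/\Lambda\subset V_\ell A/(\Lambda\oplus\Lambda'')\cong B[\ell^\infty]
\]
is a cyclic group of order $N$ consisting of $L$-rational points. As $t$ is arbitrary, theorem \ref{thm_point} follows. \qed

\begin{thebibliography}{99}\small
\bibitem{Bogomolov} F.~Bogomolov, Sur l'algébricité des représentations $\ell$-adiques, \textit{C.~R. Acad. Sci. Paris} 290 (1980).
\bibitem{BG} A.~Bourdon and T.~Genao, Uniform polynomial bounds on torsion from rational geometric isogeny classes, arXiv:2409.08214.
\bibitem{Deligne} P.~Deligne, J.~Milne, A.~Ogus and K.~Shih, \textit{Hodge cycles, motives, and Shimura varieties}, Lecture Notes in Math. 900, Springer, 1982.
\bibitem{Faltings} G.~Faltings, Endlichkeitssätze für abelsche Varietäten über Zahlkörpern, \textit{Invent. Math.} 73 (1983).
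\bibitem{GR} É.~Gaudron and G.~Rémond, Nombre de petits points sur une variété abélienne, preprint.
\bibitem{Genao} T.~Genao, Polynomial bounds on torsion from a fixed geometric isogeny class of elliptic curves, \textit{J. Théor. Nombres Bordeaux} 36 (2024), 661--670.
\bibitem{HR1} M.~Hindry and N.~Ratazzi, Torsion dans un produit de courbes elliptiques, \textit{J. Ramanujan Math. Soc.} 25 (2010).
\bibitem{HR2} M.~Hindry and N.~Ratazzi, Points de torsion sur les variétés abéliennes de type GSp, \textit{J. Inst. Math. Jussieu} 11 (2012).
\bibitem{Katz} N.~Katz, Galois properties of torsion points on abelian varieties, \textit{Invent. Math.} 62 (1981).
\bibitem{Kempf} G.~Kempf, Instability in invariant theory, \textit{Ann. of Math.} 108 (1978).
\bibitem{LP} M.~Larsen and R.~Pink, Abelian varieties, $\ell$-adic representations, and $\ell$-independence, \textit{Math. Ann.} 302 (1995).
\bibitem{LLZ} S.~Le Fourn, D.~Lombardo and D.~Zywina, Torsion bounds for a fixed abelian variety and varying number field, arXiv:2208.02345.
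\bibitem{Lombardo} D.~Lombardo, Roots of unity and torsion points of abelian varieties, \textit{Ramanujan J.} 43 (2017).
\bibitem{MW} D.~Masser and G.~Wüstholz, Factorization estimates for abelian varieties, \textit{Publ. Math. IHÉS} 81 (1995).
\bibitem{Noot} R.~Noot, Abelian varieties -- Galois representations and properties of ordinary reduction, \textit{Compositio Math.} 97 (1995).
\bibitem{Oesterle} J.~Oesterlé, Réduction modulo $p^n$ des sous-ensembles analytiques fermés de $\Z_p^N$, \textit{Invent. Math.} 66 (1982).
\bibitem{Pink} R.~Pink, $\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture, \textit{J. reine angew. Math.} 495 (1998).
\bibitem{RY} R.~Richard and A.~Yafaev, Generalised André--Pink--Zannier conjecture for Shimura varieties of abelian type, arXiv:2111.11216.
\bibitem{Satake} I.~Satake, Holomorphic imbeddings of symmetric domains into a Siegel space, \textit{Amer. J. Math.} 87 (1965).
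\bibitem{SerreCheb} J.-P.~Serre, Quelques applications du théorème de densité de Chebotarev, \textit{Publ. Math. IHÉS} 54 (1981).
\bibitem{SerreIV} J.-P.~Serre, \textit{\OE uvres. Collected papers IV}, Springer, 2000.
\bibitem{SerreInd} J.-P.~Serre, Un critère d'indépendance pour une famille de représentations $\ell$-adiques, \textit{Comment. Math. Helv.} 88 (2013).
\bibitem{Silverberg} A.~Silverberg, Fields of definition for homomorphisms of abelian varieties, \textit{J. Pure Appl. Algebra} 77 (1992).
\bibitem{Vasiu} A.~Vasiu, Some cases of the Mumford--Tate conjecture and Shimura varieties, \textit{Indiana Univ. Math. J.} 57 (2008).
\bibitem{Wintenberger} J.-P.~Wintenberger, Démonstration d'une conjecture de Lang dans des cas particuliers, \textit{J. reine angew. Math.} 553 (2002).
\bibitem{Zywina} D.~Zywina, An effective open image theorem for abelian varieties, arXiv:1910.14171.
\end{thebibliography}

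\end{document}
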